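\documentclass[11pt,a4paper]{article}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weak}{\Rightarrow}
\newcommand{\weakspace}{\mathcal P([0,\infty))}
\DeclareMathOperator{\vol}{vol}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\title{A short proof of the large deviation principle\\ and the limit law for Lorentz balls}
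\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matzberger and Prochno recently proved a large deviation principle for the
empirical measure of a uniform random point in the Lorentz ball
$n^{1/q}B_{q,p}^n$, $1<p<q<\infty$. They also characterized the limiting
distribution by a nonlinear boundary-value problem, as conjectured by
Kabluchko, Prochno and Sonnleitner. We give a short, self-contained proof of
both theorems at full strength. It rests on the concavity of the Lorentz
constraint as a function of the underlying measure. Concavity yields the large
deviation lower bound without truncation. It also shows that every entropy
maximizer is a Gibbs measure, whose logarithmic derivative gives the
differential equation. Uniqueness follows from the monotonicity of one
explicit function. The proof uses neither Sanov's theorem nor a quantile
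formula for the entropy, and no first variation is computed. As a by-product,
we express the asymptotic volume radius through the value of the limiting
density at the origin.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:introduction}

Much of the geometry of a high-dimensional convex body can be read off from a
point chosen uniformly at random inside it. For the unit ball of $\ell_p^n$,
such a point is a random multiple of a vector with independent $p$-Gaussian
entries, as shown by Schechtman and Zinn \cite{SZ1990} and by Rachev and
R\"uschendorf \cite{RR1991}. This fact is behind the large deviation principles
of Gantert, Kim and Ramanan \cite{GKR2017} for random projections and of Kim
and Ramanan \cite{KR2018} for the empirical measure of the coordinates. For
Orlicz balls, Kabluchko and Prochno \cite{KP2021} showed that the role of the
$p$-Gaussian law is taken by a Gibbs measure, and Fr\"uhwirth and Prochno
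\cite{FP2024} obtained the corresponding Sanov-type theorem.

For Lorentz balls there is no evident candidate for a Gibbs potential, because
the weight of a coordinate depends on its rank. For $1\le p\le q<\infty$, these
balls are
\[
 B_{q,p}^n:=\Big\{x\in\R^n:\sum_{i=1}^n i^{p/q-1}(x_i^*)^p\le1\Big\},
\]
where $x_1^*\ge\dots\ge x_n^*$ are the numbers $|x_1|,\dots,|x_n|$ in
decreasing order. Dole\v{z}alov\'a and Vyb\'iral \cite{DV2020} computed their
volume for $p=1$. In the same case, Kabluchko, Prochno and Sonnleitner
\cite{KPS2025} found the limiting distribution of the coordinates, and a maximum
entropy heuristic led them to conjecture a differential equation for general
$p$. Matzberger and Prochno \cite{MP2026} proved the conjecture for
$1<p<q<\infty$ by combining a large deviation principle with a variational
analysis of quantile functions. Theirs is the only earlier proof known to us.

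In this paper we give a simpler proof of the two main theorems of
\cite{MP2026}. That work exploits the convexity of the constraint as a function
of the quantile. We use instead its \emph{concavity} as a function of the
measure. The constraint then lies below its tangents, and each tangent is a
linear constraint of Orlicz type. This supplies the missing Gibbs potential.

\subsection{Main results}

We fix $1<p<q<\infty$ and keep the notation of \cite{MP2026}. Let
\[
 D_n:=n^{1/q}B_{q,p}^n,\qquad D_n^+:=D_n\cap[0,\infty)^n,\qquad
 L_x:=\frac1n\sum_{i=1}^n\delta_{x_i}\quad(x\in\R^n),
\]
and let $L_n:=L_{U^{(n)}}$ for a uniform random point $U^{(n)}$ of $D_n^+$.
Spaces of probability measures always carry the weak topology. The quantile
function of $\mu\in\weakspace$ is
$Q_\mu(t):=\inf\{x\ge0:\mu([0,x])\ge t\}$, $0<t<1$. The weight, the energy and
the limiting constraint set are
\[
 w(t):=(1-t)^{p/q-1},\qquad
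 \calE(\mu):=\int_0^1w(t)Q_\mu(t)^p\dd t,\qquad
 K:=\{\mu\in\weakspace:\calE(\mu)\le1\}.
\]
If $\mu$ has finite mean, its entropy is $h(\mu):=-\int f\log f\dd x$ when
$\mu$ has a density $f$, and $h(\mu):=-\infty$ otherwise. Finally,
$h^*:=\sup_Kh$.

The following two statements are Theorems A and B of \cite{MP2026}.

\begin{thmalpha}[Large deviations and volume]
\label{thm:ldp}
The number $h^*$ is finite. The sequence $(L_n)$ obeys a large deviation
principle in $\weakspace$ at speed $n$ with the good rate function
\[
 I(\mu):=
 \begin{cases}
  h^*-h(\mu)&:\,\mu\in K,\\
  +\infty&:\,\mu\notin K,
 \end{cases}
\]
and $n^{1/q}\vol_n(B_{q,p}^n)^{1/n}\to2e^{h^*}$ as $n\to\infty$.
\end{thmalpha}

The second theorem involves the boundary-value problem
\begin{equation}
 \label{eq:bvp}
 \begin{gathered}
 G''(x)=-x^{p-1}(1-G(x))^{p/q-1}G'(x),\qquad 0<x<r,\\
 G(0)=0,\qquad\lim_{x\uparrow r}G(x)=1,\qquad\lim_{x\uparrow r}G'(x)=0.
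 \end{gathered}
\end{equation}
By a \emph{solution} we mean a pair $(r,G)$ satisfying \eqref{eq:bvp}, where
$r\in(0,\infty]$, $G\in C([0,r))\cap C^2((0,r))$, and $0<G<1$ and $G'>0$ on
$(0,r)$.

\begin{thmalpha}[The limit law]
\label{thm:limit}
The following statements hold.
\begin{enumerate}
\item The entropy has exactly one maximizer $\mu_*$ in $K$, and
$\calE(\mu_*)=1$. With $Q(0):=0$, the function $Q=Q_{\mu_*}$ lies in
$C^1([0,1))$, and
\begin{equation}
 \label{eq:quantile-equation}
 \frac1{Q'(s)}=\int_s^1w(t)Q(t)^{p-1}\dd t,\qquad0\le s<1.
\end{equation}
\item The measure $\mu_*$ has support $[0,r_{p,q}]$ with
$0<r_{p,q}\le\big(p^2/(q-p)\big)^{1/p}$. Its distribution function $G$ lies in
$C^1([0,r_{p,q}])\cap C^2((0,r_{p,q}))$, and $(r_{p,q},G)$ is the only solution
of \eqref{eq:bvp}.
\item We have $L_n\to\mu_*$ in probability. For $X^{(n)}$ uniform on $D_n$,
\[
 L_{X^{(n)}}\xrightarrow{\PP}
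 \nu_{q,p}:=\tfrac12\mu_*+\tfrac12(-\mathrm{id})_\#\mu_*,
\]
where $\#$ denotes the pushforward. The limit has a continuous density
$f_{q,p}$, equal to $\frac12G'(|x|)$ for $|x|\le r_{p,q}$ and to zero elsewhere.
\end{enumerate}
\end{thmalpha}

Our proof also evaluates $h^*$, which gives a formula not recorded in
\cite{MP2026}.

\begin{cor}[The volume constant]
\label{cor:constant}
We have
\[
 \lim_{n\to\infty}n^{1/q}\vol_n(B_{q,p}^n)^{1/n}=\frac{e^{1/q}}{f_{q,p}(0)}.
\]
\end{cor}

The formula agrees with both known boundary cases. For $p=1$, one has
$f_{q,1}(0)=q/2$ and the constant is $2e^{1/q}/q$ \cite{KPS2025}. For $p=q$,
the $p$-Gaussian density gives the classical value $2\Gamma(1+1/p)(pe)^{1/p}$.
For applications of Theorems~\ref{thm:ldp} and~\ref{thm:limit} to fixed
coordinates and intersection volumes, which we do not revisit, see
\cite{MP2026}.

\subsection{Outline of the proofs}

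The starting point is the layer-cake identity
$\calE(\mu)=q\int_0^\infty x^{p-1}\mu((x,\infty))^{p/q}\dd x$, which shows that
$\calE$ is concave. This concavity is well known in the theory of risk
measures; see \cite{AS2013,WWW2020}. We apply it twice.

First, it implies that the empirical measure of an independent sample from
$\mu$ has expected energy at most $\calE(\mu)$. The sample therefore lies in
$D_n^+$ with probability at least $1-\calE(\mu)$, which suffices for the lower
bound in Theorem~\ref{thm:ldp}. The convergence of energies and the truncation
in \cite[Proposition~3.1]{MP2026} are not needed. For the upper bound, we
estimate the volume of a permutation-invariant set by the entropy of its
one-dimensional marginal. This is the method of Csisz\'ar \cite{Csiszar1984},
and it replaces the exponential change of measure, Sanov's theorem and the
Laplace bound.

Second, we bound $\calE$ by its tangent at an entropy maximizer. The
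nonnegativity of relative entropy then forces the maximizer to be the Gibbs
measure of the tangent potential. Such linearizations are classical in
mean-field theory; see \cite{BPL2026,BKL2020} for recent accounts. The Gibbs
form gives the regularity and the differential equation at once. This removes
the quantile entropy formula, the elimination of singular parts and the first
variation \cite[Lemmas~4.1 and~5.1, Proposition~5.2]{MP2026}.

Finally, we associate with two solutions of \eqref{eq:bvp} a monotone function
that vanishes at both ends of $[0,1]$. This is the usual monotonicity method for
forward--backward systems, as used for example in \cite{LL2007}. Since every
maximizer solves \eqref{eq:bvp}, this one computation proves both uniqueness
assertions. It replaces the quantile interpolation and the converse entropy
comparison in \cite[Propositions~4.2 and~5.4]{MP2026}.

Several elementary steps are taken over from \cite{MP2026} and reproved below:
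the compactness lemma, the reduction to restricted volumes and typical sets,
the scaling inequality \eqref{eq:penalized}, and the passage from
\eqref{eq:bvp} to \eqref{eq:quantile-equation} and the support bound. The
quantile form of the constraint and the symmetrization over signs go back to
\cite{KPS2025}.

After the preliminaries in Section~\ref{sec:preliminaries}, we prove
Theorem~\ref{thm:ldp} in Section~\ref{sec:ldp}. Section~\ref{sec:gibbs}
identifies the maximizers as Gibbs measures, and Section~\ref{sec:uniqueness}
finishes the proof of Theorem~\ref{thm:limit}.

\section{Concavity, entropy and compactness}
\label{sec:preliminaries}

Put $\alpha:=p/q\in(0,1)$ and $S_\mu(x):=\mu((x,\infty))$. We use the following
textbook facts. Weak convergence $\mu_k\weak\mu$ is metrized by
\[
 d(\mu,\nu):=\sup\Big\{\int\varphi\dd\mu-\int\varphi\dd\nu:
 \|\varphi\|_\infty+\mathrm{Lip}(\varphi)\le1\Big\},
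\]
closed tight sets are compact, and the empirical measures of an independent
sample from $\mu$ converge almost surely to $\mu$
\cite[Chapter~11]{Dudley2002}. The function $Q_\mu$ has law $\mu$ under
Lebesgue measure on $(0,1)$, and $\mu_k\weak\mu$ implies $Q_{\mu_k}\to Q_\mu$
almost everywhere \cite[Section~21.1]{vdV1998}. The relative entropy
$H(\mu\mid\gamma)$ equals $\int\log(\mathrm d\mu/\mathrm d\gamma)\dd\mu$ if
$\mu\ll\gamma$ and $+\infty$ otherwise. It is nonnegative, lower semicontinuous
in $\mu$, and zero exactly when $\mu=\gamma$ \cite[Section~1.4]{DE1997}.

\subsection{Two forms of the constraint}

Let $x\in[0,\infty)^n$ and $w_n(t):=(\lceil n(1-t)\rceil/n)^{\alpha-1}$. For
$i-1<n(1-t)<i$, we have $Q_{L_x}(t)=x_i^*$ and $w_n(t)=(i/n)^{\alpha-1}$. Hence
\begin{equation}
 \label{eq:discrete}
 x\in D_n^+\quad\Longleftrightarrow\quad\int_0^1w_n(t)Q_{L_x}(t)^p\dd t\le1.
\end{equation}
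Clearly $1\le w_n\le w$ and $w_n\to w$ on $(0,1)$. With
$C_p:=\{\mu\in\weakspace:\int x^p\dd\mu\le1\}$, it follows that
$K\subseteq C_p$ and
\begin{equation}
 \label{eq:sandwich}
 L_x\in K\quad\Longrightarrow\quad x\in D_n^+\quad\Longrightarrow\quad L_x\in C_p.
\end{equation}

\begin{lemma}[Tail formula]
\label{lem:tail}
For every $\mu\in\weakspace$,
\[
 \calE(\mu)=q\int_0^\infty x^{p-1}S_\mu(x)^\alpha\dd x.
\]
\end{lemma}

\begin{proof}
The inequality $Q_\mu(t)>x$ is equivalent to $t>1-S_\mu(x)$. By Tonelli's
theorem,
\[
 \calE(\mu)=\int_0^\infty px^{p-1}\int_{1-S_\mu(x)}^1w(t)\dd t\dd x,
\]
and the inner integral equals $S_\mu(x)^\alpha/\alpha$.
\end{proof}

\subsection{Entropy and compactness}

For $c>0$, let $\mu^c$ be the image of $\mu$ under $x\mapsto cx$. Then
$\mu^c\weak\mu$ as $c\to1$, and
\begin{equation}
 \label{eq:scaling}
 \calE(\mu^c)=c^p\calE(\mu),\qquad h(\mu^c)=h(\mu)+\log c.
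\end{equation}
Let $\gamma$ be a probability measure with density
$Z^{-1}e^{-\Psi}\one_{[0,r)}$, where $r\in(0,\infty]$ and $\Psi\ge0$ is
continuous on $[0,r)$. If $\mu$ has finite mean, $\mu([0,r))=1$ and
$\int\Psi\dd\mu<\infty$, then the definitions give
\begin{equation}
 \label{eq:entropy-identity}
 H(\mu\mid\gamma)=\log Z+\int\Psi\dd\mu-h(\mu).
\end{equation}

\begin{lemma}
\label{lem:compactness}
The sets $C_p$ and $K$ are compact, $h$ is upper semicontinuous on $C_p$, and
the supremum $h^*$ is finite and attained. Moreover, if $n_k\to\infty$,
$x^{(k)}\in D_{n_k}^+$ and $L_{x^{(k)}}\weak\mu$, then $\mu\in K$.
\end{lemma}

\begin{proof}
Combine almost everywhere convergence of quantiles with Fatou's lemma. With the
weights $1$ and $w$, this shows that $C_p$ and $K$ are closed. With the weights
$w_{n_k}$ in \eqref{eq:discrete}, it gives the last assertion. Both sets are
tight by Markov's inequality, hence compact.

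Since $0\le x-\min\{x,R\}\le R^{1-p}x^p$, the mean is a uniform limit on $C_p$
of continuous functionals, and so is continuous there. If $\gamma$ is the
standard exponential law, \eqref{eq:entropy-identity} reads
$h(\mu)=\int x\dd\mu-H(\mu\mid\gamma)$. Thus $h$ is upper semicontinuous and at
most $1$ on $C_p$, and it attains its supremum over $K$. Finally,
$h^*>-\infty$ because $K$ contains the uniform law on $[0,\varepsilon]$ for
small $\varepsilon>0$.
\end{proof}

\section{Volume bounds and large deviations}
\label{sec:ldp}

The map $x\mapsto L_x$ is continuous, so for Borel sets $M\subseteq\weakspace$
we may put
\[
 V_n(M):=\vol_n\{x\in D_n^+:L_x\in M\}.
\]

\begin{proposition}
\label{prop:volumes}
If $F\subseteq\weakspace$ is closed and $O\subseteq\weakspace$ is open, then,
with $\log0=\sup\varnothing=-\infty$,
\[
 \limsup_{n\to\infty}\frac1n\log V_n(F)\le\sup_{F\cap K}h,\qquad
 \liminf_{n\to\infty}\frac1n\log V_n(O)\ge\sup_{O\cap K}h.
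\]
\end{proposition}

\begin{proof}
\emph{The upper bound.}
Fix a real number $a>\sup_{F\cap K}h$. By \eqref{eq:sandwich},
$V_n(F)=V_n(F\cap C_p)$, and $F\cap C_p$ is compact. It therefore suffices to
find, around each $\mu\in F\cap C_p$, a closed $d$-ball $N$ of positive radius
such that $V_n(N)\le e^{na}$ for all large $n$.

If $\mu\notin K$, some ball has $V_n(N)=0$ for all large $n$. Otherwise there
would be $n_k\to\infty$ and $x^{(k)}\in D_{n_k}^+$ with
$d(L_{x^{(k)}},\mu)\le1/k$, contrary to Lemma~\ref{lem:compactness}.

If $\mu\in K$, use upper semicontinuity to choose $N$ with $h<a$ on
$N\cap C_p$. We may assume $V_n(N)>0$. Let $X$ be uniform on the bounded,
permutation-invariant set $\{x\in D_n^+:L_x\in N\}$. Its coordinates have the
common law $\nu=\EE L_X$, which has a bounded density $g$ with bounded support.
Since $d(\nu,\mu)\le\EE\,d(L_X,\mu)$ and $\int x^p\dd\nu\le1$, we have
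$\nu\in N\cap C_p$. Jensen's inequality now gives
\[
 e^{-na}\le e^{-nh(\nu)}
 =\exp\Big(\EE\log\prod_{i=1}^ng(X_i)\Big)
 \le\EE\prod_{i=1}^ng(X_i)\le\frac1{V_n(N)},
\]
where the last step uses that $\prod_ig(x_i)$ has integral one.

\medskip
\emph{The lower bound.}
Fix a real number $a<\sup_{O\cap K}h$; if there is none, there is nothing to
prove. By \eqref{eq:scaling} with $c$ slightly below one, there is a measure
$\mu=f\dd x$ in $O$ with $h(\mu)>a$ and $\calE(\mu)<1$. Let
$Y=(Y_1,\dots,Y_n)$ have law $\mu^{\otimes n}$. Since $\EE S_{L_Y}(x)=S_\mu(x)$,
Lemma~\ref{lem:tail} and the concavity of $u\mapsto u^\alpha$ yield
\[
 \EE\,\calE(L_Y)=q\int_0^\infty x^{p-1}\,\EE\big[S_{L_Y}(x)^\alpha\big]\dd x
 \le\calE(\mu).
\]
By \eqref{eq:sandwich} and Markov's inequality,
$\PP(Y\in D_n^+)\ge1-\calE(\mu)>0$ for every $n$. As $h(\mu)$ is finite,
$\log f(Y_1)$ is integrable. By the law of large numbers, the events
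$\{L_Y\in O\}$ and $\{\prod_if(Y_i)\le e^{-na}\}$ both have probability tending
to one. Therefore
\[
 1-\calE(\mu)-o(1)
 \le\PP\Big(Y\in D_n^+,\ L_Y\in O,\ \prod_{i=1}^nf(Y_i)\le e^{-na}\Big)
 \le e^{-na}V_n(O),
\]
and so $\liminf_nn^{-1}\log V_n(O)\ge a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
By Lemma~\ref{lem:compactness}, $h^*$ is finite and the level sets
$\{I\le a\}=\{\mu\in K:h(\mu)\ge h^*-a\}$ are compact. The choice
$F=O=\weakspace$ in Proposition~\ref{prop:volumes} gives
$\vol_n(D_n^+)^{1/n}\to e^{h^*}$. As $\PP(L_n\in M)=V_n(M)/\vol_n(D_n^+)$, the
two bounds of the proposition become the two bounds of the large deviation
principle. The volume limit follows from
$n^{1/q}\vol_n(B_{q,p}^n)^{1/n}=2\vol_n(D_n^+)^{1/n}$.
\end{proof}

\section{Entropy maximizers as Gibbs measures}
\label{sec:gibbs}

We now use the concavity of the energy for the second time.

\begin{proposition}
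\label{prop:gibbs}
Let $\mu\in K$ satisfy $h(\mu)=h^*$. Let $G$ be its distribution function and
$r:=\sup\{x:G(x)<1\}$. Then $\calE(\mu)=1$, the pair $(r,G)$ is a solution of
\eqref{eq:bvp}, and
\begin{equation}
 \label{eq:hstar}
 h^*=\frac1q-\log G'(0).
\end{equation}
\end{proposition}

\begin{proof}
Since $h^*$ is finite, $\mu$ has a density. Thus $G$ is continuous, $G(0)=0$,
$0<r\le\infty$, $\mu([0,r))=1$ and $\calE(\mu)>0$. Any $\nu$ with
$0<\calE(\nu)<\infty$ can be dilated to have energy one, so \eqref{eq:scaling}
gives
\begin{equation}
 \label{eq:penalized}
 h(\nu)\le h^*+\frac1p\log\calE(\nu)\le h^*+\frac{\calE(\nu)-1}p.
\end{equation}
Taking $\nu=\mu$ shows that $\calE(\mu)=1$.

\medskip
\emph{The Gibbs measure.}
Define
\[
 \Psi(x):=\int_0^xy^{p-1}S_\mu(y)^{\alpha-1}\dd y\quad(0\le x<r),\qquad
 Z:=\int_0^re^{-\Psi(x)}\dd x.
\]
Then $\Psi\in C^1([0,r))$ and $\Psi(x)\ge x^p/p$. Hence $0<Z<\infty$, and
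$\gamma:=Z^{-1}e^{-\Psi}\one_{[0,r)}\dd x$ is a probability measure with finite
mean. Also $\int\Psi\dd\gamma<\infty$, because $\Psi e^{-\Psi}\le e^{-\Psi/2}$.
We claim that $\mu=\gamma$.

By Tonelli's theorem and Lemma~\ref{lem:tail},
\[
 \int\Psi\dd\gamma=\int_0^rx^{p-1}S_\mu^{\alpha-1}S_\gamma\dd x,\qquad
 \int\Psi\dd\mu=\int_0^rx^{p-1}S_\mu^\alpha\dd x=\frac1q.
\]
The concave function $u\mapsto qu^\alpha$ lies below its tangents, so
\[
 qS_\gamma^\alpha\le qS_\mu^\alpha+pS_\mu^{\alpha-1}(S_\gamma-S_\mu)
 \qquad\text{on }[0,r).
\]
Multiplying by $x^{p-1}$ and integrating over $[0,r)$, we obtain
$\calE(\gamma)\le1+p\big(\int\Psi\dd\gamma-1/q\big)$. In particular
$0<\calE(\gamma)<\infty$, and \eqref{eq:penalized} with $\nu=\gamma$ gives
\[
 \log Z=h(\gamma)-\int\Psi\dd\gamma\le h^*-\frac1q.
\]
Together with \eqref{eq:entropy-identity}, this yields
\[
 0\le H(\mu\mid\gamma)=\log Z+\frac1q-h^*\le0.
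\]
Thus $\mu=\gamma$ and $h^*=1/q+\log Z$.

\medskip
\emph{The boundary-value problem.}
We have shown that $G'=Z^{-1}e^{-\Psi}>0$ on $[0,r)$. At $x=0$, this gives
\eqref{eq:hstar}. It also gives $G\in C^2([0,r))$ and $G''=-\Psi'G'$, which is
the differential equation in \eqref{eq:bvp}. Only the terminal condition on
$G'$ remains. The equation implies $(G-xG')'=x^pw(G)G'$, and $Q_\mu=G^{-1}$.
Substituting $t=G(y)$, we find
\[
 G(x)-xG'(x)=\int_0^xy^pw(G(y))G'(y)\dd y=\int_0^{G(x)}w(t)Q_\mu(t)^p\dd t.
\]
As $x\uparrow r$, we have $G(x)\to1$, and the right-hand side tends to
$\calE(\mu)=1$. Hence $xG'(x)\to0$, and therefore $G'(x)\to0$.
\end{proof}

\section{Uniqueness and the empirical limit}
\label{sec:uniqueness}

The remaining analysis concerns the differential equation alone.

\begin{proposition}
\label{prop:uniqueness}
Problem \eqref{eq:bvp} has at most one solution $(r,G)$. A solution satisfies
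$r^p\le p^2/(q-p)$ and $G\in C^1([0,r])$, and $Q:=G^{-1}$ lies in $C^1([0,1))$
and obeys \eqref{eq:quantile-equation}.
\end{proposition}

\begin{proof}
\emph{Support and regularity.}
Let $(r,G)$ be a solution. Then $Q$ is an increasing homeomorphism from $[0,1)$
onto $[0,r)$. In terms of $Q$ and the positive function $A:=G'\circ Q$ on
$(0,1)$, the problem reads
\begin{equation}
 \label{eq:system}
 Q'=\frac1A,\qquad A'=-wQ^{p-1},\qquad Q(0)=0,\qquad A(1-)=0.
\end{equation}
Since $Q$ is increasing,
\begin{equation}
 \label{eq:A}
 A(s)=\int_s^1w(t)Q(t)^{p-1}\dd t\ge\frac1\alpha Q(s)^{p-1}(1-s)^\alpha,
 \qquad0<s<1.
\end{equation}
Thus $(Q^p)'(s)\le p\alpha(1-s)^{-\alpha}$, and integration gives
$r^p\le p\alpha/(1-\alpha)=p^2/(q-p)$. So $Q$ is bounded and extends
continuously to $[0,1]$. By \eqref{eq:A}, so does $A$, with $A>0$ on $[0,1)$.
The identities $Q'=1/A$ and $G'=A\circ G$ now give $Q\in C^1([0,1))$,
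equation \eqref{eq:quantile-equation}, and $G\in C^1([0,r])$ with $G(r):=1$.

\medskip
\emph{Uniqueness.}
Let $(Q_1,A_1)$ and $(Q_2,A_2)$ come from two solutions. The function
$W:=(Q_1-Q_2)(A_1-A_2)$ is continuous on $[0,1]$, and $W(0)=W(1)=0$. On $(0,1)$,
\eqref{eq:system} gives
\[
 -W'=\frac{(A_1-A_2)^2}{A_1A_2}+w\,(Q_1-Q_2)\big(Q_1^{p-1}-Q_2^{p-1}\big).
\]
Both terms are nonnegative. Hence $W$ is monotone, so $W\equiv0$ and both terms
vanish. It follows that $Q_1=Q_2$, and the two solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
An entropy maximizer exists by Lemma~\ref{lem:compactness}. By
Proposition~\ref{prop:gibbs}, every maximizer has energy one, and its
distribution function solves \eqref{eq:bvp}. In particular, that function
increases strictly from $0$ to $1$ on $[0,r)$.
Proposition~\ref{prop:uniqueness} now gives uniqueness of the maximizer and all
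remaining assertions of (i) and (ii).

For (iii), note that $\mu_*$ is the only zero of the good rate function $I$.
Hence $I$ has a positive infimum on each closed set
$\{\mu:d(\mu,\mu_*)\ge\varepsilon\}$, and Theorem~\ref{thm:ldp} gives
$L_n\to\mu_*$ in probability. Now split $\varphi\in C_b(\R)$ into its even and
odd parts $\varphi_{\mathrm e}$ and $\varphi_{\mathrm o}$. Since $D_n$ is
invariant under sign changes of individual coordinates, the vector
$(|X_i^{(n)}|)_{i\le n}$ is uniform on $D_n^+$, and the variables
$\varphi_{\mathrm o}(X_i^{(n)})$ are pairwise orthogonal in $L^2$. Consequently,
\[
 \int\varphi_{\mathrm e}\dd L_{X^{(n)}}\xrightarrow{\PP}
 \int\varphi_{\mathrm e}\dd\mu_*=\int\varphi\dd\nu_{q,p},\qquad
 \EE\Big(\int\varphi_{\mathrm o}\dd L_{X^{(n)}}\Big)^2
 \le\frac{\|\varphi\|_\infty^2}n.
\]
A basic weak neighbourhood of $\nu_{q,p}$ involves only finitely many such
$\varphi$, so $L_{X^{(n)}}\to\nu_{q,p}$ in probability. The formula for
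$f_{q,p}$ follows from the definition of $\nu_{q,p}$. This density is continuous
because $G'\in C([0,r_{p,q}])$ and $G'(r_{p,q})=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constant}]
By \eqref{eq:hstar} and $G'(0)=2f_{q,p}(0)$, the constant $2e^{h^*}$ in
Theorem~\ref{thm:ldp} equals $e^{1/q}/f_{q,p}(0)$.
\end{proof}

\end{document}
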